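\documentclass{amsart}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Mb}{\overline M}
\DeclareMathOperator*{\mean}{mean}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\parindent0in
\parskip 1em

\title[Curvature integrals on Calabi-Yau moduli]{An elementary proof of the finiteness and rationality of curvature integrals on Calabi-Yau moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(X,L)$ be a polarized Calabi-Yau manifold, so that $X$ is a projective manifold with trivial canonical bundle and $L$ is ample. Its moduli space $\mathcal M$ carries the Weil-Petersson metric and the Hodge bundles. Since $\mathcal M$ is usually not compact, Chern-Weil theory alone says nothing about the integrals of their curvature invariants. Douglas and Lu~\cite{DL} proved that the Weil-Petersson integrals are finite, and that the integrals of both kinds are rational if $\dim\mathcal M=2$. They removed the restriction on the dimension in~\cite{LD}.

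In this note we give a short proof of finiteness and rationality in every dimension (Theorems~\ref{cy} and~\ref{vhs}). It uses neither the nilpotent orbit theorem nor the $SL_2$-orbit theorem, and it never extends a Hodge bundle holomorphically to the boundary. The only Hodge-theoretic estimate is the Schwarz lemma in one variable.

The main observation concerns the Gram-Schmidt process. If it is applied to a flat frame in which the local monodromy is unipotent and triangular, it produces a \emph{single-valued} unitary frame, and the connection matrix of that frame is bounded for the Poincar\'e metric. Such frames allow us to approximate the Hodge bundles by $C^\infty$ bundles on a compactification. On a finite cover, each Chern number is then a limit of integers, and hence an integer.

The frame can be seen explicitly for the elliptic curves $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, $\tau=x+\sqrt{-1}y$. The periods $1,\tau$ give a flat frame $v_1,v_2$, with $|av_1+bv_2|^2=|a+b\tau|^2/y$ for real $a,b$. The Gram-Schmidt frame is
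\[
e_1=\sqrt y\,v_1,\qquad e_2=(v_2-xv_1)/\sqrt y .
\]
It is invariant under $\tau\mapsto\tau+1$, which replaces $v_2$ by $v_2+v_1$. Moreover
\[
\nabla e_1=\frac{dy}{2y}\,e_1,\qquad \nabla e_2=-\frac{dx}{y}\,e_1-\frac{dy}{2y}\,e_2,
\]
and these coefficients are bounded for the metric $|d\tau|^2/y^2$.

Section 2 recalls the physical motivation, and Section 3 fixes the geometric setting. The results are stated and compared with earlier work in Section 4. Section 5 contains the estimates at infinity, and Section 6 completes the proofs.

\section{Physics background}

Ashok and Douglas~\cite{AD} gave an asymptotic formula for the signed number of supersymmetric flux vacua of type IIb string theory. Apart from an explicit factor, it is the integral over a moduli space of $\det(-R-\omega\cdot 1)$, where $\omega$ and $R$ are the suitably normalized K\"ahler form and curvature of the Weil-Petersson metric. This is why one asks about polynomials that involve both the curvature and the K\"ahler form. No physics is used below.

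\section{Hodge bundles and Weil-Petersson geometry}

Let $M$ be a connected quasi-projective manifold of dimension $m$, carrying a polarized integral variation of Hodge structure of weight $n$ and rank $r$. We write $H_{\mathbb Z}$ for the local system of lattices, $(H,\nabla)$ for the flat complex bundle, and
\[
H=\bigoplus_{p+q=n}H^{p,q},\qquad F^a=\bigoplus_{p\geq a}H^{p,n-p}.
\]
The polarization gives a positive definite Hermitian metric on $H$, the Hodge norm, for which the decomposition is orthogonal. By Griffiths~\cite{Gr},
\begin{equation}\label{split}
\nabla=D+\theta+\theta^*.
\end{equation}
Here $D$ is a unitary connection preserving each $H^{p,q}$, $\theta$ is a $(1,0)$-form with values in endomorphisms sending $H^{p,q}$ to $H^{p-1,q+1}$, and $\theta^*$ is its adjoint. Sorting the equation $\nabla^2=0$ by Hodge type gives
\begin{equation}\label{flat}
D\theta=0,\qquad D\theta^*=0,\qquad D^2=-(\theta\wedge\theta^*+\theta^*\wedge\theta).
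\end{equation}

By a \emph{Hodge bundle} we mean any of the holomorphic bundles $E=F^a/F^b$, $a<b$, with the induced metric. This includes all $F^a$ and all $H^{p,q}$. As a smooth Hermitian bundle, $E$ is the $D$-parallel subbundle $\bigoplus_{a\leq p<b}H^{p,n-p}$ of $H$. Let $\theta_E$ be the restriction of $\theta$ to $E$ followed by the orthogonal projection to $E$. The $\bar\pa$-operator of $E$ is induced by $\nabla^{0,1}$, so it equals $D^{0,1}+\theta_E^*$. The Chern connection and its curvature are therefore
\begin{equation}\label{chern}
\nabla^E=D+\theta_E^*-\theta_E,\qquad
R_E=D^2|_E+(\theta_E^*-\theta_E)\wedge(\theta_E^*-\theta_E).
\end{equation}
The Chern forms are defined by $\sum c_k(E)=\det(1+\frac{\sqrt{-1}}{2\pi}R_E)$.

Now let $\mathcal M$ be a connected moduli space of polarized Calabi-Yau $n$-folds. It is an orbifold~\cite{Ti} and it is quasi-projective~\cite{Vi}. As in~\cite[Section 3]{DL}, we compute on a finite cover. Precisely, we take a quasi-projective manifold $M$ which is finite over a dense Zariski open subset of $\mathcal M$, and which carries a polarized family that is universal locally at each point. An \'etale chart of the moduli stack, suitably shrunk, will do. Integrals over $\mathcal M$ and over $M$ differ by a fixed positive rational factor.

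The primitive $n$-th cohomology of the family is a variation as above, with $F^n$ of rank one. By Tian~\cite{Ti}, the Weil-Petersson metric is described by
\begin{equation}\label{wp}
\omega_{WP}=2\pi\,c_1(F^n),\qquad TM\cong (F^n)^*\otimes(F^{n-1}/F^n),
\end{equation}
where the isomorphism is induced by $\theta$ and is a holomorphic isometry.

\section{The main results}

Lu and Sun proved that the Weil-Petersson volume is finite~\cite{LS1}, and its rationality is treated in~\cite{LS2,To}. Chern forms of Hodge bundles were compared with the Chern classes of their canonical extensions by Zucker~\cite{Zu} over curves, and by Cattani, Kaplan and Schmid~\cite[\S5]{CKS} and Koll\'ar~\cite[\S5]{Ko} in higher dimensions. Liu and Yin~\cite{LY} obtained the Weil-Petersson finiteness theorem quickly by quoting the last two papers.

The proofs of rationality known to us that cover the higher Chern forms depend on the orbit theorems of~\cite{Sc,CKS}. In~\cite{LD}, for example, the bundles are first extended by the nilpotent orbit theorem. The $SL_2$-orbit theorem in several variables then supplies singular gauge transformations on finitely many sectors, and a smooth connection has to be built that is compatible with all of them. None of these steps occurs in our proof of the following theorem.

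\begin{theorem}\label{cy}
Let $\mathcal M$ be a moduli space of polarized Calabi-Yau manifolds, of any dimension. Let $\Phi$ be the top degree part of a polynomial in $\omega_{WP}/2\pi$, the Chern forms of the Weil-Petersson metric, and the Chern forms of the Hodge bundles. Then
\[
\int_{\mathcal M}|\Phi|<+\infty .
\]
If the polynomial has rational coefficients, then $\int_{\mathcal M}\Phi\in\mathbb Q$.
\end{theorem}

An invariant polynomial of $R_{WP}\otimes1+1\otimes\omega_{WP}$ is a polynomial in $\omega_{WP}$ and the Weil-Petersson Chern forms. Thus the first assertion contains~\cite[Theorem 4]{DL}. The second contains~\cite[Theorem 5]{DL}, in which the curvature is understood to carry the usual factor $\sqrt{-1}/2\pi$. Both follow from a statement about arbitrary variations, which also gives a denominator.

\begin{theorem}\label{vhs}
Let $M$ be a connected quasi-projective manifold with a polarized integral variation of Hodge structure. Let $\delta$ be the order of the monodromy group of $H_{\mathbb Z}/3H_{\mathbb Z}$. Let $\Phi$ be the top degree part of a polynomial with integer coefficients in the Chern forms of the Hodge bundles. Then
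\[
\int_M|\Phi|<+\infty,\qquad \delta\int_M\Phi\in\mathbb Z .
\]
\end{theorem}

\section{The Hodge metric at infinity}

The kernel of the monodromy modulo $3$ defines an unramified cover of $M$ of degree $\delta$. By the Riemann existence theorem~\cite[XII, 5.1]{SGA}, a finite unramified cover of a quasi-projective manifold is quasi-projective. We replace $M$ by this cover, which multiplies all integrals by $\delta$. From now on, \emph{every monodromy matrix is congruent to $1$ modulo $3$.}

By Hironaka~\cite{Hi}, $M$ is the complement of a simple normal crossing divisor in a projective manifold $\Mb$. Choose finitely many coordinate polydisks $\Delta^m\subset\Mb$, in each of which $M$ has the form $(\Delta^*)^k\times\Delta^{m-k}$, such that the concentric polydisks $U_\alpha$ of radius $1/3$ cover $\Mb$. Fix real smooth functions $\varphi_\alpha$, compactly supported in $U_\alpha$, with $\sum\varphi_\alpha^2=1$. Put
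\[
w(t)=\frac1{t\log(1/t)},\qquad
w_j=\begin{cases}w(|z_j|),&j\leq k,\\ 1,&j>k.\end{cases}
\]
On $(0,1/3]$ the function $w$ is decreasing and greater than $1$.

The Poincar\'e metrics $\sum w_j^2|dz_j|^2$ on the sets $U_\alpha\cap M$ have finite volume. They are comparable on overlaps, because two local equations of a boundary component differ by a unit. We call a form on $M$, with values in a Hermitian bundle, \emph{bounded} if its norm for these metrics is bounded. This is the Poincar\'e growth condition of Mumford~\cite{Mu}. Smooth forms on $\Mb$ are bounded, products of bounded forms are bounded, and bounded $2m$-forms are absolutely integrable.

The first two lemmas are classical, and we include their proofs. The first bounds the Hodge metric $\xi\mapsto|\theta(\xi)|^2$ on $M$. It is due to Griffiths and Schmid~\cite{GS}, and the computation below is the one used by Simpson~\cite{Si}. We need Ahlfors' lemma~\cite{Ah}: if $\lambda\geq0$ is smooth on the unit disk and $\pa_t\pa_{\bar t}\log\lambda\geq\lambda$ wherever $\lambda>0$, then $\lambda\leq2(1-|t|^2)^{-2}$.

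\begin{lemma}\label{schwarz}
The form $\theta$ is bounded. Hence the curvature $R_E$ of every Hodge bundle is bounded.
\end{lemma}

\begin{proof}
Pull back by a holomorphic map $\Delta\to M$, and write $\theta=A\,dt$. By~\eqref{flat}, $A$ is a holomorphic section of $(\operatorname{End}H,D^{0,1})$, and the curvature of this bundle is $-\operatorname{ad}[A,A^*]\,dt\wedge d\bar t$. We use the Hilbert-Schmidt norm. Wherever $A\neq0$, the usual inequality for a holomorphic section gives
\[
\pa_t\pa_{\bar t}\log|A|^2\geq\frac{\langle[[A,A^*],A],A\rangle}{|A|^2}=\frac{|[A,A^*]|^2}{|A|^2}\geq c\,|A|^2 .
\]
The last step holds with $c=c(r)>0$, because $A$ is nilpotent, and the nilpotent matrices of norm one form a compact set containing no normal matrix. By Ahlfors' lemma, $c|A|^2\leq2(1-|t|^2)^{-2}$.

Apply this to the coordinate disks of $(\Delta^*)^k\times\Delta^{m-k}$, and to the universal covers of its punctured coordinate disks. We obtain $|\theta(\pa/\pa z_j)|\leq Cw_j$ on $U_\alpha\cap M$. The bound for $R_E$ follows from~\eqref{flat} and~\eqref{chern}.
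\end{proof}

The second lemma combines Borel's argument~\cite[Lemma 4.5]{Sc} with the familiar use of level $3$, which goes back to Minkowski.

\begin{lemma}\label{unip}
On $U_\alpha\cap M$, the monodromy $T_j$ around $z_j=0$ is unipotent for each $j\leq k$.
\end{lemma}

\begin{proof}
A nonzero flat section $v$ satisfies $Dv=-(\theta+\theta^*)v$. Since $D$ is unitary, Lemma~\ref{schwarz} bounds $d\log|v|$ independently of $v$. Transport an eigenvector, with eigenvalue $\mu$, around a circle $|z_j|=\eps$. The circle has length $2\pi/\log(1/\eps)$, so $\big|\log|\mu|\big|\leq C/\log(1/\eps)$. Letting $\eps\to0$ gives $|\mu|=1$.

The integer matrix $(T_j-1)/3$ therefore has spectral radius at most $2/3$. Its powers are integer matrices tending to zero, so it is nilpotent.
\end{proof}

The next proposition is the key step. It takes the place of the gauge transformations of~\cite[Proposition 5.22]{CKS}. In group-theoretic terms it is an application of the Iwasawa decomposition. A related use of unipotent structure at infinity, to control Chern forms on locally symmetric spaces, appears in Goresky and Pardon~\cite{GP}.

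\begin{prop}\label{embed}
Every Hodge bundle $E$ has a smooth isometric bundle embedding $u:E\to M\times\mathbb C^N$ such that $\nabla^Eu=d\circ u-u\circ\nabla^E$ is bounded.
\end{prop}

\begin{proof}
The monodromy group on $U_\alpha\cap M$ is generated by the commuting unipotent operators $T_1,\dots,T_k$. Hence $H$ has a multivalued flat frame $v_1,\dots,v_r$ there with
\[
T_jv_i-v_i\in\operatorname{span}(v_1,\dots,v_{i-1})\qquad\text{for all }i,j.
\]
The component of $v_i$ orthogonal to $v_1,\dots,v_{i-1}$ is unchanged by these substitutions. So the Gram-Schmidt process gives a single-valued smooth unitary frame $e_1,\dots,e_r$ on $U_\alpha\cap M$.

Locally $e=vg$, where $g$ is upper triangular with positive diagonal. The matrix $\Gamma=g^{-1}dg$ of $\nabla$ in the frame $e$ is thus upper triangular with real diagonal. Let $\Gamma_D$ and $\Psi$ be the matrices of $D$ and $\theta+\theta^*$ in this frame, so that $\Gamma=\Gamma_D+\Psi$. On real tangent vectors, $\Gamma_D$ is skew-Hermitian and $\Psi$ is Hermitian. Hence $\Gamma+\Gamma^*=2\Psi$, which determines $\Gamma$:
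\[
\Gamma_{ij}=2\Psi_{ij}\quad(i<j),\qquad \Gamma_{ii}=\Psi_{ii},\qquad \Gamma_{ij}=0\quad(i>j).
\]
By Lemma~\ref{schwarz}, $\Psi$ is bounded. Therefore $\Gamma$ and $\Gamma_D$ are bounded.

Let $u_\alpha:H|_{U_\alpha\cap M}\to\mathbb C^r$ take the coordinates in the frame $e$. We have just shown that $Du_\alpha=-\Gamma_Du_\alpha$ is bounded. The map
\[
u=(\varphi_\alpha u_\alpha)_\alpha:H\longrightarrow M\times\bigoplus_\alpha\mathbb C^r
\]
is isometric, and $Du=(d\varphi_\alpha\,u_\alpha+\varphi_\alpha Du_\alpha)_\alpha$ is bounded. Now restrict $u$ to $E$. By~\eqref{chern}, $\nabla^E$ differs from $D|_E$ by a bounded form, so $\nabla^Eu$ is bounded.
\end{proof}

\section{Proof of the results}

We first show that a map from $M$ to a Grassmannian with bounded differential can be smoothed across the boundary. The method, which is to mollify and then use the Poincar\'e inequality to stay near the target, is that of Schoen and Uhlenbeck~\cite{SU} and Brezis and Nirenberg~\cite{BN}. Constants in this section do not depend on $\eps$.

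\begin{lemma}\label{smooth}
Let $G\subset\operatorname{End}\mathbb C^N$ be the compact manifold of orthogonal projections of a given rank. Let $P:M\to G$ be smooth with $dP$ bounded. Then for small $\eps>0$ there are smooth maps $P_\eps:\Mb\to G$ such that $dP_\eps$ is bounded uniformly in $\eps$, and $P_\eps\to P$ in $C^1$ on compact subsets of $M$.
\end{lemma}

\begin{proof}
Let $\kappa\geq0$ be a smooth function of integral one, compactly supported in $\Delta^m$, and let $\kappa_\eps(z)=\eps^{-2m}\kappa(z/\eps)$. Near $\operatorname{supp}\varphi_\alpha$, define $P_{\alpha,\eps}=P*\kappa_\eps$ in the coordinates of $U_\alpha$. Then
\[
S_\eps=\sum_\alpha\varphi_\alpha^2P_{\alpha,\eps}
\]
is smooth on $\Mb$, and tends to $P$ in $C^1$ on compact subsets of $M$.

For $x\in\operatorname{supp}\varphi_\alpha$, let $Q_\alpha\subset U_\alpha$ be the polydisk of radius $\eps$ centered at $x$. We claim that the Euclidean mean of $w_j$ satisfies
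\begin{equation}\label{avg}
\mean_{Q_\alpha}w_j\leq C\min\{w_j(x),\,w(\eps)\},
\end{equation}
where $w(0)=+\infty$. This is clear for $j>k$. Let $j\leq k$ and $t=|z_j(x)|$. If $t\geq2\eps$, then $w_j\leq w(t/2)\leq2w(t)\leq2w(\eps)$ on $Q_\alpha$. If $t<2\eps$, the mean is at most
\[
\frac2{\eps^2}\int_0^{3\eps}\frac{ds}{\log(1/s)}\leq18\,w(3\eps).
\]
Since $w$ is decreasing, \eqref{avg} follows.

The function $P$ is bounded, its partial derivatives are integrable on $U_\alpha$, and almost every line parallel to a real coordinate axis misses the boundary divisor. By Fubini's theorem, $P\in W^{1,1}(U_\alpha)$, and its weak derivatives are its ordinary ones. We may therefore differentiate $P*\kappa_\eps$ by differentiating $P$. By~\eqref{avg}, the derivatives of $P_{\alpha,\eps}$ with respect to $z_j$ and $\bar z_j$ are at most $Cw_j$. Also $|P_{\alpha,\eps}|\leq C$. Hence $dS_\eps$ is bounded uniformly in $\eps$.

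Next, since $\kappa_\eps\leq C/\operatorname{vol}Q_\alpha$, the Euclidean Poincar\'e inequality and~\eqref{avg} give
\begin{align*}
\mean_{y\in Q_\alpha}|P(y)-P_{\alpha,\eps}(x)|
&\leq C\mean_{y,y'\in Q_\alpha}|P(y)-P(y')|\\
&\leq C\eps\sum_j\mean_{Q_\alpha}w_j\leq C\eps\,w(\eps)=\frac C{\log(1/\eps)} .
\end{align*}
Fix a smooth Riemannian metric on $\Mb$. For a small constant $c>0$ independent of $x$, the ball $V$ of radius $c\eps$ about $x$ lies in every $Q_\alpha$ with $x\in\operatorname{supp}\varphi_\alpha$, and has comparable volume. The same estimate therefore holds for the Riemannian mean over $V$. Summing with the weights $\varphi_\alpha^2(x)$, we get
\[
\operatorname{dist}(S_\eps(x),G)\leq\mean_{y\in V}|P(y)-S_\eps(x)|\leq\frac C{\log(1/\eps)}\qquad\text{for all }x\in\Mb .
\]
For small $\eps$, then, $S_\eps$ takes values in a fixed compact tubular neighborhood of $G$. Let $P_\eps$ be its composition with the nearest point retraction onto $G$. This retraction is smooth, has bounded derivative and fixes $G$, so $P_\eps$ has the required properties.
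\end{proof}

{\bf Proof of Theorem~\ref{vhs}.} By Lemma~\ref{schwarz}, $\Phi$ is bounded, and so it is absolutely integrable. As we have passed to the cover of degree $\delta$, it remains to show that $\int_M\Phi\in\mathbb Z$.

Let $E$ be a Hodge bundle, and let $u$ be as in Proposition~\ref{embed}. Define a projection and a matrix of $1$-forms on $M$ by
\[
P=uu^*,\qquad B=u\,\nabla^E(u^*).
\]
Since $\nabla^E$ is unitary, $\nabla^E(u^*)=(\nabla^Eu)^*$. Proposition~\ref{embed} and Lemma~\ref{schwarz} now show that $dP$, $B$ and
\[
dB=\nabla^Eu\wedge\nabla^E(u^*)+uR_Eu^*
\]
are bounded. For a section $\sigma$ of $\operatorname{im}P$ we have $u\nabla^E(u^*\sigma)=P\,d\sigma+B\sigma$, and $PB=B$. Thus $u$ identifies $(E,\nabla^E)$ with $(\operatorname{im}P,\,P(d+B))$.

For any smooth projection $P$ and any matrix of $1$-forms $B$, the Gauss equation gives the curvature of $P(d+B)$ on $\operatorname{im}P$ as
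\begin{equation}\label{gauss}
K=P\,(dB+B\wedge B+\Theta\wedge\Theta)\,P,\qquad \Theta=dP+BP-PB .
\end{equation}
So the Chern forms of this connection are universal polynomials in the entries of $P$, $dP$, $B$ and $dB$.

We smooth $P$ by Lemma~\ref{smooth}, and we cut off $B$. Take a smooth function $\chi:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
\rho_\eps=\sum_\alpha\varphi_\alpha^2\prod_{j\leq k}\chi\Big(\frac{\log|z_j|}{\log\eps}\Big),\qquad B_\eps=\rho_\eps B,
\]
where each product is formed in the coordinates of $U_\alpha$. The function $\rho_\eps$ vanishes near the boundary, so $B_\eps$ is smooth on $\Mb$. On any compact subset of $M$ we have $\rho_\eps=1$ for small $\eps$. The derivative of the $j$-th factor is at most $C/(|z_j|\log(1/\eps))$, and it vanishes unless $\log(1/|z_j|)\leq2\log(1/\eps)$. It is therefore at most $Cw_j$. Hence $B_\eps$ and $dB_\eps=d\rho_\eps\wedge B+\rho_\eps\,dB$ are bounded uniformly in $\eps$.

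We now have a smooth complex vector bundle with connection
\[
E_\eps=(\operatorname{im}P_\eps,\ P_\eps(d+B_\eps))
\]
on the \emph{compact} manifold $\Mb$. By~\eqref{gauss}, its Chern forms are bounded uniformly in $\eps$, and converge pointwise on $M$ to those of $E$.

Do this for each Hodge bundle that occurs in $\Phi$, and let $\Phi_\eps$ be the form obtained from $\Phi$ by replacing each $E$ with $E_\eps$. By Chern-Weil theory on $\Mb$, the integral $\int_{\Mb}\Phi_\eps$ is an integer. The forms $\Phi_\eps$ are uniformly bounded and the Poincar\'e volume is finite. By dominated convergence,
\[
\int_M\Phi=\lim_{\eps\to0}\int_{\Mb}\Phi_\eps\in\mathbb Z .
\]
\qed

{\bf Proof of Theorem~\ref{cy}.} We work on the finite cover $M$ of Section 3. By~\eqref{wp}, we have $\omega_{WP}/2\pi=c_1(F^n)$ and the identities of forms
\[
c_l(TM)=\sum_{i=0}^l\binom{m-i}{l-i}\,c_i(F^{n-1}/F^n)\wedge\big(-c_1(F^n)\big)^{l-i}.
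\]
Thus $\Phi$ is a linear combination of monomials in the Chern forms of Hodge bundles. The coefficients are rational if those of the given polynomial are. Apply Theorem~\ref{vhs} to each monomial.
\qed

\begin{remark}
The bundles $E_\eps$ are only $C^\infty$, and we have not compared them with the canonical extensions of the Hodge bundles. That the integrals equal the Chern numbers of those extensions is a further statement, proved in~\cite{LD}. It is not asserted in the two theorems of~\cite{DL}, and the argument above shows that they do not depend on it.
\end{remark}

\end{document}
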